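# Markov processes on partitions from arbitrary initial states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Olshanski proved that their jump processes on Young diagrams have determinantal dynamical correlation functions when started from a z-measure. We prove this for every deterministic initial diagram, with an explicit kernel, and we extend the processes and the formula to infinite initial configurations. At the critical value $\xi=1$ we find all stationary measures. The extreme ones are indexed by the closed upper half-plane: the origin gives the extended gamma kernel, real points give reversible processes, and non-real points give non-reversible ones. We also determine the exact domain of attraction of each of them.

## Introduction

The z-measures are probability measures on the set $\mathbb Y$ of Young diagrams which come from harmonic analysis on the infinite symmetric group. Borodin and Olshanski [BO1] constructed jump processes preserving them and showed that the space-time correlations are minors of the extended hypergeometric kernel. Their theorem describes a process whose law is a z-measure at every moment. We remove this restriction, and use the resulting formula to describe the long-time behavior of the critical dynamics.

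Throughout, either $z'=\bar z\notin\mathbb R$, or $z,z'\in(m,m+1)$ for some $m\in\mathbb Z$. Put
$$q(c)=(z+c)(z'+c),\qquad z_0=\tfrac12(z+z'),\qquad G(x)=\Gamma(x+z+\tfrac12)\Gamma(x+z'+\tfrac12).$$
A check over a symbol means that $(z,z')$ is replaced by $(-z,-z')$. For a diagram $\lambda$ with $n$ boxes and an addable or removable box $\square$ of content $c$, set
$$p_c^+=\frac{\dim(\lambda+\square)}{(n+1)\dim\lambda},\qquad p_c^-=\frac{n\dim(\lambda-\square)}{\dim\lambda}.$$
Let $\alpha(t),\beta(t)$ be continuous and positive. The process adds $\square$ at rate $\alpha q(c)p^+_c$ and removes it at rate $\beta p_c^-$. We denote its generator by $Q$. The total rates are $\alpha(zz'+n)$ and $\beta n$, so there is no explosion [BO1, §4]. Up to a change of the time unit, the stationary process of [BO1] has $\alpha\equiv\xi<1$ and $\beta\equiv1$.

Let $\mathbb Z'=\mathbb Z+\frac12=\mathbb Z'_-\cup\mathbb Z'_+$, and identify $\lambda$ with the set $\{\lambda_i-i+\frac12\}\subset\mathbb Z'$. For $X\subset\mathbb Z'$ write $Y=X\triangle\mathbb Z'_-$. The completion of $\mathbb Y$ in the metric $\sum_{x\in X\triangle X'}|x|^{-1}$ is the space
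$$\mathfrak X=\Big\{X\subset\mathbb Z':\ \sum_{y\in Y}|y|^{-1}<\infty\Big\}.$$
We encode $X\in\mathfrak X$ by the function
$$\Phi(v)=\Phi_X(v)=\prod_{y\in Y}(1-v/y)^{-\operatorname{sgn}y}.$$

**Theorem A (Part 1).** *The transition function on $\mathbb Y$ has a unique extension to a Markov transition function on $\mathfrak X$ which is weakly continuous in the starting point.*

Fix an initial time $\tau$. For $t\ge\tau$ put
$$\mu_t=\exp\int_\tau^t(\alpha-\beta),\qquad r_t=\mu_t\int_\tau^t\frac{\alpha(s)\,ds}{\mu_s},\qquad r^*_t=\int_\tau^t\frac{\beta(s)\,ds}{\mu_s},$$
$$a=\frac{r^*}{1+r^*},\qquad b=\frac r{1+r},\qquad\theta=rr^*,\qquad\gamma(x)=b^x(1-b)^{z+z'}.$$
With $\mathbf F(A,B;C;\cdot)={}_2F_1(A,B;C;\cdot)/\Gamma(C)$, define
$$\phi_x(v;\theta)=(-\theta)^{\frac12-x}\,\frac{\Gamma(\frac12-v-z)\Gamma(\frac12-v-z')}{\Gamma(\frac12-v)}\,\mathbf F(\tfrac12-x-z,\tfrac12-x-z';1-x-v-z-z';1-\theta)$$
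and $\phi^*_y(u;\theta)=(-1)^{y+1/2}\check\phi_{-y}(-u;\theta)$.

**Theorem A (Part 2).** *Start the process at time $\tau$ from any $X\in\mathfrak X$. For distinct pairs $(t_i,x_i)$ with $t_i>\tau$,*
$$\operatorname{Prob}\{x_i\in X(t_i),\ 1\le i\le n\}=\det[K^X(t_i,x_i;t_j,x_j)]_{i,j=1}^n,$$
*where*
$$K^X(s,x;t,y)=K^\varnothing(s,x;t,y)+\frac{\gamma_s(x)/\gamma_t(y)}{(2\pi i)^2\sqrt{\theta_s\theta_t}}\int_{\mathcal C}dv\int_{\mathcal C^*}du\ \phi_x(v;\theta_s)\phi_y^*(u;\theta_t)\,\frac{a_s^v}{a_t^u}\,\frac{\Phi(v)/\Phi(u)-1}{v-u}.\tag{0.1}$$
*Here $K^\varnothing$ is the extended hypergeometric kernel of the curve $b_t$, normalized as in (3.6). The contour $\mathcal C$ consists of two rays leaving a point far to the left on the real axis in the directions $\pm(\pi/2-\delta)$, with $\delta>0$ small. Further, $\mathcal C^*=-\mathcal C$, and both contours are oriented upward.*

The main theorem of [BO1] is recovered by taking $\xi<1$ and $\tau\to-\infty$.

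Next consider the *critical dynamics* $\alpha\equiv\beta\equiv1$, which corresponds to the gamma regime of [BO1]. Let $\mathbb H$ be the open upper half-plane and $\overline{\mathbb H}=\mathbb H\cup\mathbb R$. Put
$$\phi_x(w)=w^{x-\frac12}\,{}_2F_0(\tfrac12-x-z,\tfrac12-x-z';1/w),\qquad\phi^*_y(w)=(-1)^{y+\frac12}\check\phi_{-y}(-w).$$
These are Whittaker functions up to elementary factors. Let $K_0$ be the extended gamma kernel, normalized as in (2.6). For $E\in\overline{\mathbb H}$ set
$$K_E(s,x;t,y)=K_0(s,x;t,y)+\frac1\pi\operatorname{Im}\int_0^Ee^{(s-t)w}\phi_x(w)\phi_y^*(w)\,dw,$$
where the path lies in $\mathbb H$.

**Theorem B.** *(i) For each $E\in\overline{\mathbb H}$ the critical dynamics has a stationary measure $\mathsf M_E$ on $\mathfrak X$ whose stationary process is determinantal with kernel $K_E$. These measures are pairwise distinct. The process is mixing, and it is reversible if and only if $E$ is real.*

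*(ii) Every stationary probability measure of the critical dynamics equals $\int\mathsf M_E\,m(dE)$ for a unique probability measure $m$ on $\overline{\mathbb H}$.*

*(iii) For $\alpha\equiv\xi>1$ and $\beta\equiv1$, the only stationary probability measure is $\mathsf M_0$.*

Let $n_+(L)$ be the number of particles of $X$ in $(0,L]$, and $n_-(L)$ the number of holes in $[-L,0)$.

**Theorem C.** *Start the critical dynamics from $X\in\mathfrak X$. The law of $X(T)$ has a weak limit on $\mathfrak X$ as $T\to\infty$ if and only if both limits $c_\pm=\lim_{L\to\infty}n_\pm(L)/\sqrt L$ exist and are finite. In that case the finite-dimensional distributions of $X(T+\cdot)$ converge to those of the stationary process with*
$$E=\frac{\pi^2}4(c_-+ic_+)^2.$$

In particular, $X$ is attracted to the gamma measure exactly when $n_\pm(L)=o(\sqrt L)$.

Among earlier works, [BO3] constructs the Markov process of the Whittaker regime and finds its correlations in equilibrium. Kawasaki dynamics for the gamma measure, also in equilibrium, are considered in [LO]. The pure death process started from a fixed diagram amounts to a Poissonized Young tableau. Its kernel was found by Gorin and Rahman [GR] and analyzed in [BBFM].

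For Dyson's Brownian motion, Katori and Tanemura [KT] encoded infinite initial configurations by entire functions. Assiotis and Li [AL] extended this construction under essentially optimal conditions. They proved the Markov property for certain classes of initial data, and relaxation for symmetric power-law data. For the present model we obtain the Markov property on the whole state space, all stationary measures, and a necessary and sufficient condition for relaxation. For real $E$ the fixed-time kernel $K_E$ is a spectral projection of the difference operator of [BO1], in the same way as the discrete Laguerre kernel of [BO4].

The proof of Theorem A uses no continuation from integer $z$. We check that each entry of the kernel solves the backward equation and that one jump changes the kernel by rank one. The algebraic input is the theory of Frobenius–Schur functions [ORV], [BOS], [BO2]. The long-time analysis uses crossing contours, as in [OkR] and [GP]. To make it work for all initial data, we use a factorization known from the theory of generalized Nevanlinna functions [DLLS]. It provides contours that depend on the saddle point alone.

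We do not treat integer $z$, and we do not study sample paths of the infinite system. Nor do we classify the stationary measures on $\mathfrak X$ for $\xi<1$, where both the z-measure and $\mathsf M_0$ are stationary.

Sections 1 and 2 contain estimates. Theorem A is proved in Section 3. Sections 4 and 5 carry out the asymptotic analysis, and Section 6 proves Theorems B and C.

## 1. The completion of the set of Young diagrams

The space $\mathfrak X$ is closed in a weighted $\ell^1$ space, so it is Polish. The set $\mathbb Y$ is dense in it: truncate $Y$, then add distant points to equalize the numbers of positive and negative points.

Put $\operatorname{tail}_R(X)=\sum_{y\in Y,\,|y|\ge R}|y|^{-1}$. A set is relatively compact if and only if its tails tend to zero uniformly. Hence a family of laws is tight if and only if $\operatorname{tail}_R\to0$ in probability, uniformly over the family.

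**Lemma 1.1.** *Let $X_n\to X$ and $\delta,\varepsilon>0$. In the sector $|\arg(-v)|\le\pi-\delta$ we have $\Phi_{X_n}\to\Phi_X$ locally uniformly, and $\sup_n|\Phi_{X_n}(v)|\le Ce^{\varepsilon|v|}$. The same holds for $1/\Phi_{X_n}(-v)$.*

*Proof.* In this sector each factor differs from $1$ by at most $C|v/y|$. The factors with $|y|\ge R$ contribute at most $\exp(C|v|\operatorname{tail}_R)$. The remaining ones are bounded in number and eventually independent of $n$. ∎

**Lemma 1.2.** *Let $\lambda_n\in\mathbb Y$ converge in $\mathfrak X$. For fixed $t\ge\tau$, the laws at time $t$ of the processes started from $\lambda_n$ are tight.*

*Proof.* We use Kerov's partial fraction formulas [Ke]:
$$\mathcal G(v):=\frac{\Phi(v-\frac12)}{v\,\Phi(v+\frac12)}=\sum_c\frac{p_c^+}{v-c},\qquad\frac1{\mathcal G(v)}=v-\sum_c\frac{p^-_c}{v-c}.$$
For $R\ge2$ put $Z=iR\,\mathcal G(iR)$ and $V_R=1-\operatorname{Re}Z$. Then
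$$Z=\prod_{y\in Y}\Big(1-\frac1{|y|+\frac12-iR\operatorname{sgn}y}\Big),\qquad V_R=\sum_c\frac{c^2p_c^+}{c^2+R^2},\qquad\operatorname{Re}\frac1Z=1+\sum_c\frac{p_c^-}{c^2+R^2}.$$
The product shows that $\sup_nV_R(\lambda_n)\to0$ as $R\to\infty$, and that
$$V_R\ge1-|Z|\ge1-e^{-\operatorname{tail}_R/4}.$$
Adding a box of content $c$ multiplies $Z$ by $(iR-c)^2/((iR-c)^2-1)$. Therefore, on a bounded time interval,
$$|QV_R|\le C|Z|\sum_c\frac{(1+c^2)p_c^++p^-_c}{c^2+R^2}\le C(R^{-2}+V_R+1-|Z|)\le2C(R^{-2}+V_R).$$
Dynkin's formula and Gronwall's inequality give $\mathbb EV_R(X(t))\le C'(V_R(\lambda_n)+R^{-2})$, with $C'$ independent of $n$ and $R$. Tightness follows. ∎

## 2. The functions $\phi_x$ and the Whittaker functions

Write $A=\frac12-x-z$ and $B=\frac12-x-z'$. Fix $\eta$ with $\frac12|\operatorname{Re}(z-z')|<\eta<\frac12$. For $w\notin\mathbb R_+$ our convention is
$${}_2F_0(A,B;1/w)=\frac1{\Gamma(B)}\int_0^\infty e^{-p}p^{B-1}(1-p/w)^{-A}dp,\tag{2.1}$$
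continued analytically in $B$. Note that $\phi_x(\bar v;\theta)=\overline{\phi_x(v;\theta)}$.

Fix a large $d=d(z,z')$ and let $\Omega=\{v:\operatorname{dist}(v,\mathbb R_+)>d\}$. The function $\phi_x(v;\theta)$ is holomorphic in $\Omega$.

**Lemma 2.1.** *Fix $x\in\mathbb Z'$, let $v\in\Omega$, and put $w=v/\theta$.*

*(i) Locally uniformly in $\theta>0$, we have $\phi_x(v;\theta)=O(|v|^{x-1/2})$ in some sector $|\arg(-v)|\le\pi/2+\delta$.*

*(ii) Uniformly in $\theta\ge2$, the function $\phi_x(v;\theta)$ is $O(|w|^{-z_0-\eta})$ for $|w|\le1$, and $O(|w|^{x-1/2})$ for $|w|\ge1$. For $|w|\ge1$ and $|\arg(-w)|\le\pi-\varepsilon$ it equals $w^{x-1/2}(1+O(1/|w|))$.*

*(iii) As $\theta\to\infty$, $\phi_x(\theta w;\theta)\to\phi_x(w)$ locally uniformly in $\mathbb C\setminus\mathbb R_+$.*

*Proof.* Differentiation of $\mathbf F$ raises its three parameters by one. So the hypergeometric equation gives
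$$\phi_{x+1}+(1-\theta^{-1})\,q(x-\tfrac12)\,\phi_{x-1}=(w-x/\theta+2x+z+z')\,\phi_x.\tag{2.2}$$
In the same way $\phi_x(w)$ satisfies (2.2) with $\theta=\infty$. All the assertions pass from $x-1,x$ to $x+1$, so we may assume $\operatorname{Re}A,\operatorname{Re}B\ge1$. We may also assume $\operatorname{Im}v\ge0$.

Euler's integral, in the variable $p=1-e^{-\sigma}$, gives for $\operatorname{Re}v\ll0$
$$\phi_x(v;\theta)=\frac{(-\theta)^{\frac12-x}\,\Gamma(\frac12-v-z')}{\Gamma(B)\,\Gamma(\frac12-v)}\,J,\qquad J=\int_0^\infty p^{B-1}(1+(\theta-1)p)^{-A}e^{\sigma(v+z-\frac12)}d\sigma.$$
By Stirling's formula, $\Gamma(\frac12-v-z')/\Gamma(\frac12-v)=(-v)^{-z'}(1+O(1/|v|))$ for $|\arg(-v)|\le\pi-\varepsilon$. By the reflection formula, this ratio is $O(|v|^{-\operatorname{Re}z'})$ in all of $\Omega$. Rotating the ray of integration through a small positive angle gives $J=O(|v|^{-\operatorname{Re}B})$ in a sector as in (i), and proves (i).

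Let $\theta\ge2$. If $\operatorname{Re}v\le0$, rotate the ray to $\arg\sigma=\pi/4$. For $\operatorname{Re}v\ge0$, observe that the factors containing $p$ are holomorphic and $2\pi i$-periodic off $(-\infty,0]+2\pi i\mathbb Z$. With $\epsilon=e^{2\pi i(v+z-1/2)}$, Cauchy's theorem and continuation in $v$ give
$$(1-\epsilon)J=\int_0^{-\pi+\pi i}-\ \epsilon\int_0^{-\pi-\pi i},$$
with the same integrand and straight paths. Here $\operatorname{Im}v>d$, so $|\epsilon|\le\frac12$.

On the ray and on both segments, $|p|\asymp\min(1,|\sigma|)$ and $|\arg p|$ stays away from $\pi$. On the ray and on the first segment, $|e^{\sigma v}|\le e^{-|\sigma v|/2}$ for the respective $v$. On the second segment, $|\epsilon e^{\sigma v}|\le Ce^{-\operatorname{Im}v-|\sigma v|/3}$. Since $d$ is large, the substitution $p'=\theta|\sigma|$ yields
$$|\phi_x(v;\theta)|\le C|w|^{-\operatorname{Re}z'}\int_0^\infty p'^{\,\operatorname{Re}B-1}(1+p')^{-\operatorname{Re}A}e^{-p'|w|/4}\,dp'.$$
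As $B-A=z-z'$, both upper bounds in (ii) follow.

On the ray and on the first segment, the integrand of $J$ is $\sigma^{B-1}e^{\sigma v}(1+O(\theta|\sigma|e^{|\sigma|d/4}))$. For $\arg v\ge\varepsilon$ the second segment contributes an exponentially small term. Hence $J=\Gamma(B)(-v)^{-B}(1+O(\theta/|v|))$, which completes (ii).

For $w<0$, (iii) follows from the substitution $\sigma=-p'/v$ and dominated convergence. Vitali's theorem and (ii) give the general case. ∎

We now recall from [BO1] the functions
$$\psi_k(x;\xi)=\Big(\frac{G(x)}{G(-k)}\Big)^{1/2}\xi^{\frac{x+k}2}(1-\xi)^{z_0-k}\,\mathbf F\big(k+\tfrac12-z,k+\tfrac12-z';x+k+1;\tfrac\xi{\xi-1}\big),\qquad k\in\mathbb Z'.\tag{2.3}$$
They form an orthonormal basis of $\ell^2(\mathbb Z')$, and $\psi_k(x)=(-1)^{x+k}\check\psi_{-k}(-x)$ [BO1, Propositions 2.4, 2.7]. If $\xi\to1$ and $(1-\xi)k\to\omega>0$, then by [BO1, Propositions 2.5, 9.1]
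$$(1-\xi)^{-1/2}\psi_k(x;\xi)\to W_x(\omega):=\check G(-x)^{-1/2}e^{-\omega/2}\omega^{-z_0}\phi_x^*(\omega).$$
Set $W_x(-\omega)=(-1)^{x-1/2}\check W_{-x}(\omega)$ for $\omega>0$.

Let $W_x^\xi$ be the step function which equals $(1-\xi)^{-1/2}\psi_k(x;\xi)$ for $|\omega/(1-\xi)-k|<\frac12$, multiplied by $(-1)^{|k|-1/2}$ when $k<0$. The functions $W^\xi_x$, $x\in\mathbb Z'$, are orthonormal in $L^2(\mathbb R)$, and $W_x^\xi\to W_x$ almost everywhere.

**Lemma 2.2.** *Put $h_{xy}(w)=\phi_x(w)\phi_y^*(w)$. Then*
$$-\frac1\pi\operatorname{Im}h_{xy}(\omega+i0)=\sqrt{\frac{G(x)}{G(y)}}\,W_x(\omega)W_y(\omega),\tag{2.4}$$
$$h_{xx}(w)=\int_{\mathbb R}\frac{W_x(\omega)^2\,d\omega}{w-\omega}.\tag{2.5}$$
*Moreover, $W_x^\xi\to W_x$ in $L^2(\mathbb R)$, so the $W_x$ are orthonormal.*

*Proof.* For $\operatorname{Re}A<1$ and $\operatorname{Re}B>0$, the jump of (2.1) across $\omega>0$ comes from $p>\omega$. It equals
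$$-2\pi i\,\frac{e^{-\omega}\omega^{A+B-1}}{\Gamma(A)\Gamma(B)}\,{}_2F_0(1-A,1-B;-1/\omega),$$
and this extends analytically to all $A,B$. Since $G(x)\check G(-x)$ is constant on $\mathbb Z'$, we obtain (2.4) for $\omega>0$. For $\omega<0$ use $h_{xy}(w)=(-1)^{x+y}\check h_{-y,-x}(-w)$.

By Lemma 2.1, $h_{xx}$ is $O(|w|^{-2\eta})$ at zero and $O(1/|w|)$ at infinity. Cauchy's formula therefore gives (2.5). As $wh_{xx}(w)\to1$ along the imaginary axis, $\|W_x\|=1$. Almost everywhere convergence with equal norms implies convergence in $L^2$. ∎

Up to transposition and a gauge factor, the extended gamma kernel of [BO1, Theorem C] is
$$K_0(s,x;t,y)=\pm\sqrt{\frac{G(x)}{G(y)}}\int_{\mathbb R_\pm}e^{(s-t)\omega}W_x(\omega)W_y(\omega)\,d\omega.\tag{2.6}$$
In all formulas for kernels, the upper sign is taken for $s\le t$ and the lower sign for $s>t$.

**Corollary 2.3.** *The function $\rho_E(x)=K_E(0,x;0,x)$ equals $\frac1\pi\int\arg(E-\omega)W_x(\omega)^2d\omega$. It tends to $0$ as $x\to+\infty$ and to $1$ as $x\to-\infty$.*

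*Proof.* The formula follows by integrating (2.5). By (2.2) and (2.4), we have $DW(\omega)=\omega W(\omega)$, where $D$ is the Jacobi matrix with $D(x,x)=-2x-z-z'$ and $D(x,x+1)=\sqrt{q(x+\frac12)}$. So the moments of the measure $W_x^2d\omega$ are $D^n(x,x)$. As $x\to\pm\infty$, the moments of $\omega/|x|$ tend to those of $2\cos\varphi\mp2$ with $\varphi$ uniform. Thus $\omega\to\mp\infty$ in probability. ∎

## 3. Dynamical correlation functions

### 3.1. Frobenius–Schur functions

For diagrams $\nu,\lambda$ with $m,n$ boxes, put
$$Fs_\nu(\lambda)=n(n-1)\cdots(n-m+1)\,\frac{\dim(\lambda/\nu)}{\dim\lambda}.$$
By [BO2, §4],
$$Q\,Fs_\nu=(\alpha-\beta)\,m\,Fs_\nu+\alpha\sum_\square q(c(\square))\,Fs_{\nu-\square},$$
where $\square$ runs over the removable boxes of $\nu$.

For $j,k\in\mathbb Z'_+$ let $F_{jk}=(-1)^{j+k}Fs_\nu$, where $\nu$ is the hook $(j-\frac12\mid k-\frac12)$. Put $F_{jk}=0$ if an index is negative. Then
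$$QF_{jk}=(\alpha-\beta)(j+k)F_{jk}-\alpha q(j-\tfrac12)F_{j-1,k}-\alpha q(\tfrac12-k)F_{j,k-1}-\alpha zz'\mathbf 1_{j=k=1/2}.\tag{3.1}$$
Let $e_j(v)=\Gamma(\frac12-v)/\Gamma(j+1-v)$. The generating series of the hooks ([ORV], or [BOS, §1]) is the finite expansion
$$\frac{\Phi_\lambda(v)/\Phi_\lambda(u)-1}{u-v}=\sum_{j,k\in\mathbb Z'_+}F_{jk}(\lambda)\,e_j(v)\,e_k(-u).\tag{3.2}$$

### 3.2. Finite initial diagrams

Differentiation in $t$ shows that $(1+r)/\mu=1+r^*$. For $j\in\mathbb Z'$ put
$$\begin{aligned}\Psi_j(t,x)&=\mu_t^j\,\mathbf F(j+\tfrac12+z,j+\tfrac12+z';j-x+1;-r_t)\\&=(1-a_t)^j(1-b_t)^{x+z+z'}\,\mathbf F(A,B;j-x+1;-r_t).\end{aligned}\tag{3.3}$$
The two lines agree by Euler's transformation. Let $\Psi^*_k(t,y)=\check\Psi_k(t,-y)$.

**Proposition 3.1.** *The process started at time $\tau$ from $\lambda\in\mathbb Y$ is determinantal on $[\tau,\infty)\times\mathbb Z'$, with kernel*
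$$K^\lambda=(-1)^{x+\frac12}\Big[\sum_{k\in\mathbb Z'_+}(-1)^{k-\frac12}\Psi_{\mp k}(s,x)\Psi^*_{\pm k}(t,y)+\sum_{j,k\in\mathbb Z'_+}F_{jk}(\lambda)\Psi_j(s,x)\Psi^*_k(t,y)\Big].\tag{3.4}$$

*Proof.* Fix points $(t_i,x_i)$, with $t_1$ the smallest time. Let $\Delta(\tau,\lambda)$ be the corresponding minor of (3.4). We let $\tau$ vary in a bounded interval ending at $t_1$.

*Step 1: bounds.* For bounded $r\ge0$, ${}_2F_1(A,B;C;-r)\to1$ uniformly as $C\to+\infty$. Also,
$$\mathbf F(A',B';1-n;-r)=(A')_n(B')_n(-r)^n\,\mathbf F(A'+n,B'+n;n+1;-r).$$
Apply the first fact to the second line of (3.3), and both facts to the first line. For large $k>0$ we get
$$|\Psi_k|\le\frac{k^C(1-a)^k}{\Gamma(k)},\qquad|\Psi_{-k}|\le k^C\,\Gamma(k)\,(1-a)^{-k}b^{k-|x|},$$
and likewise for $\Psi^*$. Since $a_t$ increases with $t$, the first series in (3.4) converges geometrically, uniformly in $\tau$.

Next, $\dim\nu\,\dim(\lambda/\nu)\le\dim\lambda$ gives
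$$|F_{jk}(\lambda)|\le(j+k)\binom{|\lambda|}{j+k}(j-\tfrac12)!\,(k-\tfrac12)!.$$
Hence $|\Delta(\tau,\lambda)|\le C^{|\lambda|+1}$.

*Step 2: the backward equation.* We have $\partial_\tau\mu=(\beta-\alpha)\mu$ and $\partial_\tau r=-\alpha\mu$, with $\alpha,\beta$ evaluated at $\tau$. Therefore
$$\partial_\tau\Psi_j=(\beta-\alpha)j\Psi_j+\alpha q(j+\tfrac12)\Psi_{j+1},\qquad\partial_\tau\Psi^*_k=(\beta-\alpha)k\Psi^*_k+\alpha q(-k-\tfrac12)\Psi^*_{k+1}.$$
The $\tau$-derivative of the first series in (3.4) converges uniformly and telescopes to $\alpha zz'\Psi_{1/2}\Psi^*_{1/2}$. By (3.1), $\partial_\tau+Q$ sends the second sum to $-\alpha zz'\Psi_{1/2}\Psi^*_{1/2}$. Thus $(\partial_\tau+Q)K^\lambda=0$.

When a particle moves from $x$ to $x'$, the left side of (3.2) changes by
$$\frac{(x'-x)\,\Phi(v)}{v-x'}\cdot\frac1{(u-x)\,\Phi(u)}.$$
The $e_j$ are linearly independent, so the matrix $[F_{jk}]$ changes by rank one. Then $K^\lambda$ changes by rank at most one. A determinant is affine along such a perturbation. Hence, for the finite matrix $\mathbf K$ with determinant $\Delta$,
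$$(\partial_\tau+Q)\Delta=\operatorname{tr}\big(\operatorname{adj}\mathbf K\cdot(\partial_\tau+Q)\mathbf K\big)=0.$$

*Step 3: the value at $\tau=t_1$.* Let $X$ be the configuration of $\lambda$. The functions
$$\chi(u)=\frac1{\Phi(u)\Gamma(\frac12+u)},\qquad\chi^\circ(v)=\frac{\Phi(v)}{\Gamma(\frac12-v)}$$
are entire. They vanish on $X$ and on $\mathbb Z'\setminus X$ respectively, and $\chi(u)\chi^\circ(u)=\cos(\pi u)/\pi$.

We have $\Psi_j(\tau,x)=1/\Gamma(j-x+1)$, which is the value of $e_j(v)/\Gamma(\frac12-v)$ at $v=x$. We also have the terminating Newton expansion
$$\sum_{k\in\mathbb Z'_+}\frac{(-1)^{k-1/2}e_k(-u)}{\Gamma(1-k-x)}=\frac1{\Gamma(\frac12-x)(u-x)},$$
both sides being zero for $x>0$. Together with (3.2), this describes $K^\lambda(\tau,x;t,y)$ as follows: expand the rational function
$$\frac{(-1)^{x+1/2}\chi^\circ(x)}{\Phi(u)(u-x)}$$
in the $e_k(-u)$, and replace $e_k(-u)$ by $\Psi_k^*(t,y)$. Consequently:

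- $K^\lambda(\tau,x;t,y)=0$ if $x\notin X$.
- $K^\lambda(\tau,x;\tau,y)=(-1)^{x+1/2}\chi^\circ(x)\lim_{u\to y}\chi(u)/(u-x)=\delta_{xy}$ if $x,y\in X$.
- $K^\lambda(s,x;\tau,y)=0$ if $s>\tau$ and $y\in X$, because the symmetric computation produces the factor $\chi(y)$.

So $\Delta(t_1,\lambda)$ equals $\prod_{i:\,t_i=t_1}\mathbf 1_{x_i\in X}$ times the minor formed by the later points. By induction on the number of distinct times, it is the correlation function for $\tau=t_1$.

*Step 4: uniqueness.* Let $U(\tau,\lambda)$ be $\Delta$ minus the correlation function. Then $U(\tau)=\int_\tau^{t_1}Q_sU(s)\,ds$ and $|U|\le C^{|\lambda|+1}$. The total jump rate is $O(|\lambda|+1)$, so $m$ iterations give
$$|U(\tau,\lambda)|\le\binom{|\lambda|+m}m\big(C_1(t_1-\tau)\big)^mC^{|\lambda|+m+1}.$$
Letting $m\to\infty$, we get $U=0$ for $t_1-\tau\le1/(2CC_1)$. Repeating the argument covers the whole interval. ∎

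Formula (2.3) and the symmetry of $\psi_k$ give, with $\ell=(1-a)/\sqrt b$,
$$\Psi^*_k(t,y)=\ell_t^k\sqrt{\frac{G(-k)}{G(y)\gamma_t(y)}}\,\psi_k(y;b_t),\qquad\Psi_{-k}(s,x)=\frac{(-1)^{x+k}}{\ell_s^{k}}\sqrt{\frac{G(x)\gamma_s(x)}{G(-k)}}\,\psi_k(x;b_s).\tag{3.5}$$
Thus, for $s,t>\tau$,
$$K^\varnothing(s,x;t,y)=\pm\sqrt{\frac{G(x)\gamma_s(x)}{G(y)\gamma_t(y)}}\sum_{k\in\mathbb Z'_+}(\ell_t/\ell_s)^{\pm k}\,\psi_{\pm k}(x;b_s)\,\psi_{\pm k}(y;b_t).\tag{3.6}$$
Up to transposition and gauge, this is the kernel of [BO1, Theorem 7.2] in the time $-\log\ell_t$.

### 3.3. Proof of Theorem A

**Lemma 3.2.** *For $t>\tau$ and $j\in\mathbb Z'$,*
$$\frac1{2\pi i}\int_{\mathcal C}\phi_x(v;\theta_t)\,a_t^v\,e_j(v)\,dv=(-1)^{x-\frac12}\frac{\sqrt{\theta_t}}{\gamma_t(x)}\,\Psi_j(t,x).$$

*Proof.* By Lemma 2.1(i), both sides are entire in $j$. So we may take $\operatorname{Re}j$ large and replace $\mathcal C$ by a vertical line far to the left. Barnes' formula [DLMF, 15.6.7] gives
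$$\phi_x(v;\theta)e_j(v)=\frac{(-\theta)^{\frac12-x}}{2\pi i}\int\frac{\Gamma(A+\sigma)\Gamma(B+\sigma)\Gamma(-\sigma)}{\Gamma(A)\Gamma(B)}\,\frac{\Gamma(x-\sigma-v)}{\Gamma(j+1-v)}\,\theta^\sigma d\sigma.$$
By Stirling's formula the resulting double integral converges absolutely. Summing the residues to the right, we find
$$\frac1{2\pi i}\int\frac{\Gamma(x-\sigma-v)}{\Gamma(j+1-v)}\,a^v\,dv=\frac{a^{x-\sigma}(1-a)^{j-x+\sigma}}{\Gamma(j-x+1+\sigma)}.$$
Since $\theta(1-a)/a=r$, the remaining integral is [DLMF, 15.6.6]. The result is $(-\theta)^{1/2-x}a^x(1-a)^{j-x}\mathbf F(A,B;j-x+1;-r)$, which is the claim by (3.3). ∎

Insert (3.2) into (0.1) and apply the lemma in both variables. This gives (3.4), and proves Part 2 for $X\in\mathbb Y$.

Now let $\lambda_n\to X\in\mathfrak X$. By Lemmas 1.1 and 2.1(i) and dominated convergence, $K^{\lambda_n}\to K^X$. By Lemma 1.2, the joint laws at fixed times $t_1<\dots<t_m$ are tight in $\mathfrak X^m$. So they converge to a law whose correlation functions are the minors of $K^X$. This holds for every approximating sequence, so the limit is weakly continuous in $X$.

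The case $m=1$ defines Markov operators $P(\tau,t)$ which preserve $C_b(\mathfrak X)$. For $f_i\in C_b(\mathfrak X)$, the integral of $f_1\otimes\dots\otimes f_m$ against the limit law and the function $P(\tau,t_1)(f_1P(t_1,t_2)(f_2\cdots))$ are continuous in $X$. They agree on $\mathbb Y$, hence everywhere. This gives the Chapman–Kolmogorov equation and the Markov property. Uniqueness follows from the density of $\mathbb Y$. ∎

*Comment.* Let $\alpha\equiv\xi<1$, $\beta\equiv1$ and $\tau\to-\infty$. Then $a\to1$, $b\to\xi$ and $\ell_t/\ell_s\to e^{(1-\xi)(s-t)}$. The finite sum in (3.4) disappears, and (3.6) becomes the stationary kernel of [BO1, Theorem A].

## 4. Saddle points and contours

From now on, unless stated otherwise, $\alpha\equiv\beta\equiv1$ and $\tau=0$. Then
$$\theta_t=t^2,\qquad a_t=b_t=e^{-\kappa},\qquad\kappa=\kappa_t=\log(1+1/t).$$
For $X\in\mathfrak X$ put
$$g(v)=\frac{\Phi'(v)}{\Phi(v)}=\sum_{y\in Y}\frac{\operatorname{sgn}y}{y-v},\qquad N_t(v)=vg(v)-\kappa v-z_0.$$
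Thus $N_t(v)/v$ is the logarithmic derivative of $\Phi(v)e^{-\kappa v}v^{-z_0}$.

Say that a holomorphic function $N\not\equiv0$ on $\mathbb H$ has *type* $\zeta\in\overline{\mathbb H}$ if $N=(v-\zeta)(v-\bar\zeta)H$, where $H$ is holomorphic and $\operatorname{Im}H\ge0$. The next lemma is in essence the simplest case of the factorization in [DLLS].

**Lemma 4.1.** *(i) The type is unique. Suppose that $N^{(n)}$ has type $\zeta_n$, that $N^{(n)}\to N$ locally uniformly, and that $\operatorname{Im}N<0$ somewhere. Then $\zeta_n$ converges, and its limit is the type of $N$.*

*(ii) There are a point $\zeta=\zeta_t(X)\in\overline{\mathbb H}$ and a probability measure $\nu$ on $\mathbb R$, both continuous in $(t,X)$, such that*
$$N_t(v)=\kappa(v-\zeta)(v-\bar\zeta)H(v),\qquad H(v)=\int\frac{\nu(d\omega)}{\omega-v}.\tag{4.1}$$

*Proof.* (i) The function $H$ has no zeros in $\mathbb H$, so a non-real type is the unique zero of $N$. Suppose there are two real types. Then $((v-\zeta_1)/(v-\zeta_2))^2=H_2/H_1$. The left side takes negative values, which forces $H_1,H_2$ to be real constants. This is impossible.

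If $\zeta_n\to\infty$ along a subsequence, then $|\zeta_n|^2H_n\to N$, so $\operatorname{Im}N\ge0$. Hence $\zeta_n$ is bounded, and each of its limit points is a type of $N$.

(ii) For $Y=\varnothing$ take $\zeta=-z_0/\kappa$ and $\nu=\delta_\zeta$. Let $Y$ have $n\ge1$ points. Then $N_t$ has $n$ poles, all with negative residues, and $n+1$ zeros. Suppose all the zeros are real and $N_t'>0$ at each. Then each of the $n-1$ bounded intervals between poles contains one zero, and the two unbounded intervals contain none. This is a contradiction.

So there is a zero $\zeta$ which lies in $\mathbb H$, or is real with $N_t'(\zeta)\le0$. The quotient $N_t/((v-\zeta)(v-\bar\zeta))$ has only simple real poles with negative residues, and behaves as $-\kappa/v$ at infinity. This is (4.1).

For general $X$, truncate $Y$ and apply (i), using $N_t(iR)\sim-i\kappa R$ as $R\to\infty$. The same asymptotics shows that $\nu$ has mass one. Continuity also follows from (i). ∎

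Define
$$E_t(X)=\frac{\zeta_t}{t^2},\qquad R=\max(t^2,|\zeta_t|),\qquad\Lambda_t(X)=\kappa R^3\int\frac{\nu(d\omega)}{\omega^2+R^2}.$$
The number $\Lambda_t$ will be the large parameter in the saddle point method. Call $t$ *good* for $X$ if $\Lambda_t(X)\ge\sqrt t$.

**Lemma 4.2.** *For every $X$ and every $T\ge1$, the times in $[T,2T]$ which are not good form a set of measure at most $CT^{3/4}$, with $C$ absolute.*

*Proof.* Let $t$ be such a time, and choose an integer $j\ge0$ with $R_j=2^jT^2\in[R,2R]$. By (4.1) and the Cauchy–Schwarz inequality,
$$\Big|g(iR_j)-\frac{z_0}{iR_j}-\kappa_t\Big|=\frac{|N_t(iR_j)|}{R_j}\le C\sqrt{\kappa_t\Lambda_t/R_j}\le C2^{-j/2}T^{-5/4}.$$
So $\kappa_t$ lies in a union of intervals, independent of $t$, of total length $O(T^{-5/4})$. Finally, $|d\kappa_t/dt|\asymp T^{-2}$. ∎

We turn to the contours. Put
$$\sigma(\rho)=\operatorname{sgn}(\rho-1)\sqrt{\tfrac12(\rho^2-1)-\log\rho}.$$
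For $\zeta\in\mathbb H$ with $|\zeta|=1$, let
$$\mathcal C_\zeta=\{v:\operatorname{Re}v=\operatorname{Re}\zeta+\sigma(|v|)\},\qquad\mathcal C^*_\zeta=\{u:\operatorname{Re}u=\operatorname{Re}\zeta-\sigma(|u|)\}.$$
For other $\zeta\in\mathbb H$ define them by dilation. Note that $\mathcal C^*_\zeta=-\mathcal C_{-\bar\zeta}$.

**Lemma 4.3.** *The upper halves of these contours have the following properties, with constants independent of $\zeta$.*

*(a) The curve $\mathcal C_\zeta$ starts at a negative point, passes through $\zeta$, and goes to infinity in the direction $\pi/4$. On it, $|v|\ge c|\zeta|$ and $\operatorname{dist}(v,\mathbb R_+)\ge c\operatorname{Im}\zeta$.*

*(b) In the direction away from $\zeta$, the form $(v-\zeta)(v-\bar\zeta)\,dv/v$ takes values in $i\mathbb R_+$ on $\mathcal C_\zeta$, and in $-i\mathbb R_+$ on $\mathcal C^*_\zeta$.*

*(c) Along either curve $|v|$ is monotone and $\arg v$ has variation at most $3\pi$. The part within distance $\delta$ of $\zeta$ has length at most $C\delta$, for every $\delta>0$.*

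*(d) Outside the $\delta|\zeta|$-neighborhoods of $\zeta$ and of the real endpoint, $\operatorname{Im}v\ge c_\delta|v|$.*

*(e) For $v\in\mathcal C_\zeta$ and $u\in\mathcal C_\zeta^*$, we have $|u-v|\ge c(|u-\zeta|+|v-\zeta|)$.*

*Proof.* Assume $|\zeta|=1$, and write $\zeta_1=\operatorname{Re}\zeta$. Taylor's formula gives $\sigma(\rho)=(\rho-1)k(\rho)$, where
$$k(\rho)^2=\int_0^1(1-p)\big(1+(1+p(\rho-1))^{-2}\big)dp.$$
The function $k$ is smooth and strictly decreasing, with $k(1)=1$ and $k(\infty)=1/\sqrt2$. So $\rho-1-\sigma(\rho)$ is positive for $\rho\ne1$, and is $O((\rho-1)^2)$ near $1$. The derivative $\sigma'=(\rho+1)/(2\rho k)$ lies between positive constants when $\rho$ is bounded away from zero.

For $v\in\mathcal C_\zeta$ with $|v|=\rho$,
$$(\operatorname{Im}v)^2=(\rho-\operatorname{Re}v)(\rho+\operatorname{Re}v)=\big[(1-\zeta_1)+(\rho-1-\sigma)\big]\,\big[\rho+\sigma+\zeta_1\big].\tag{4.2}$$
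The first factor is positive. The second increases with slope at least $1$, and vanishes at some $\rho_0\in(c,1)$. So the curve is parametrized by $\rho\ge\rho_0$. If $\operatorname{Re}v\ge0$, then (4.2) is at least $(1-\zeta_1)\rho_0\ge c(\operatorname{Im}\zeta)^2$. This proves (a). The first factor is small only if both $v$ and $\zeta$ are near $1$, and the second only if $v$ is near $-\rho_0$. This proves (d).

Both curves are level lines of
$$\operatorname{Re}(v^2/2-2\zeta_1v+\log v)=(\operatorname{Re}v-\zeta_1)^2-\sigma(|v|)^2+\mathrm{const}.$$
Hence the form in (b) is imaginary, and it vanishes only at $\zeta$. Its sign is read off at infinity and at the real endpoint, where the tangent is vertical.

A ray $\arg v=\varphi$ meets the curve at most three times, because $(\rho\cos\varphi-\zeta_1)^2-\sigma(\rho)^2$ has nonvanishing third derivative. So the variation of $\arg v$ inside any sector is at most three times its opening. With $|dv|\le|d\rho|+\rho\,|d\arg v|$, this gives (c).

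For (e) we may assume $\zeta_1\ge0$, by symmetry. Both $\sigma(|v|)+\sigma(|u|)$ and $\sigma(|v|)-\sigma(|u|)$ are $O(|u-v|)$. Thus $|v|-1=O(|u-v|)$. By (4.2), $v-\zeta=O(|v|-1)$, and (e) follows from the triangle inequality. ∎

## 5. Limit transition for large times

**Theorem 5.1.** *Let $T\to\infty$ along a sequence. Let $X\in\mathfrak X$ depend on $T$ in any way such that $T$ is good for $X$.*

*(i) If $E_T(X)\to E\in\overline{\mathbb H}$, then $K^X(T+s,x;T+t,y)\to K_E(s,x;t,y)$.*

*(ii) If $E_T(X)\to\infty$, then $K^X(T,x;T,x)-K^X(T,y;T,y)\to0$ for all $x,y$.*

*Proof.* In case (ii) we consider only entries with $s=t=0$ and $x=y$.

*Step 1: the empty diagram.* We have $1-b_{T+s}\sim1/T$ and $T\log(\ell_{T+t}/\ell_{T+s})\to s-t$. The ratio of the $\gamma$'s tends to $1$. By (3.6), Lemma 2.2 and the continuity of dilations in $L^2$,
$$K^\varnothing(T+s,x;T+t,y)\to K_0(s,x;t,y).$$

*Step 2: deformation.* The point $\zeta=\zeta_T(X)$ may be close to poles of the integrand, so we raise it. Fix a large $d_1$, and define $\tilde\zeta\in\mathbb H$ by
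$$\Pi(v):=(v-\tilde\zeta)(v-\overline{\tilde\zeta})=(v-\zeta)(v-\bar\zeta)+d_1^2.$$
Then $\operatorname{Im}\tilde\zeta\ge d_1$ and $|\tilde\zeta-\zeta|\le d_1$. By Lemma 4.3(a), $\mathcal C_{\tilde\zeta}\subset\Omega$ and $\mathcal C^*_{\tilde\zeta}\subset-\Omega$. The integrand of (0.1) is holomorphic in $\Omega\times(-\Omega)$. By Lemmas 1.1 and 2.1(ii), we may move the contours to $\mathcal C_{\tilde\zeta}$ and $\mathcal C^*_{\tilde\zeta}$.

Let $I_{\tilde\zeta}(X)$ be the last term of (0.1) on these contours, with the "$-1$" omitted. It converges absolutely by Lemma 4.3(c),(e), and
$$K^X-K^\varnothing=I_{\tilde\zeta}(X)-I_{\tilde\zeta}(\varnothing).$$
Let $\tilde\zeta_0$ be the raised point for the empty diagram. In the second integral, move the crossing point from $\tilde\zeta$ to $\tilde\zeta_0$ within $\operatorname{Im}v\ge d_1$. Collecting the residue at $v=u$, we obtain
$$K^X-K^\varnothing=I_{\tilde\zeta}(X)-I_{\tilde\zeta_0}(\varnothing)+\frac1\pi\operatorname{Im}\int_{\tilde\zeta_0}^{\tilde\zeta}h(v)\,dv,\tag{5.1}$$
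$$h(v)=\frac{\gamma_{T+s}(x)}{\gamma_{T+t}(y)}\,\frac{\phi_x(v;\theta_{T+s})\,\phi^*_y(v;\theta_{T+t})}{\sqrt{\theta_{T+s}\theta_{T+t}}}\Big(\frac{a_{T+s}}{a_{T+t}}\Big)^v.$$

*Step 3: descent.* Put $S(v)=\log|\Phi(v)e^{-\kappa v}v^{-z_0}|$, with $\kappa=\kappa_T$. Move away from $\tilde\zeta$ along the upper half of a contour. In this step upper signs refer to $\mathcal C_{\tilde\zeta}$ and lower signs to $\mathcal C^*_{\tilde\zeta}$. By (4.1) and Lemma 4.3(b),
$$\mp dS=\kappa\,|\Pi|\,\operatorname{Im}\big[H\,(1-d_1^2/\Pi)\big]\,|dv/v|.$$
For $v\in\mathbb H$ we have $|H|\le1/\operatorname{Im}v$. From $\operatorname{Re}\Pi\ge d_1^2-(\operatorname{Im}v)^2$ we get $d_1^2-|\Pi|\le d_1\operatorname{Im}v$. From $|\Pi|\ge d_1|\operatorname{Re}(v-\zeta)|$ we get $|\operatorname{Im}\Pi|/|\Pi|\le2\operatorname{Im}v/d_1$. Hence
$$\mp dS\ge\kappa\big[(|\Pi|-d_1^2)_+\operatorname{Im}H-3d_1\big]\,|dv/v|.\tag{5.2}$$

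Write $v=Rw$ and $\tilde\zeta=Rw_0$, so that $|w_0|\le2$ for large $T$. By Lemma 4.3(a),(c), the term $3d_1$ in (5.2) contributes at most
$$C\kappa\big(1+\log_+(T^2|w|)\big)\le C(1+|w|).$$
Since $|\omega-v|^2\le2(\omega^2+R^2)(1+|w|^2)$, the other term is at least
$$\frac{\Lambda_T}2\cdot\frac{(|w-w_0|^2-d_1^2/R^2)_+}{1+|w|^2}\cdot\frac{\operatorname{Im}w}{|w|}\,|dw|.$$
Fix $\delta>0$. By Lemma 4.3(d), for large $T$ this is at least $c_\delta\Lambda_T|dw|$ outside the $\delta/8$-neighborhoods of $w_0$ and of the real endpoint. If $|w-w_0|\ge\delta$, the arc from $w_0$ to $w$ has length at least $|w-w_0|/2$ outside these neighborhoods. Therefore
$$\pm\big(S(v)-S(\tilde\zeta)\big)\le\big(C-c_\delta\Lambda_T\mathbf 1_{|w-w_0|\ge\delta}\big)(1+|w|),\tag{5.3}$$
with $C$ independent of $\delta$.

*Step 4: the double integrals vanish.* Put $v=Rw$ and $u=Rw'$. The modulus of the integrand of $I_{\tilde\zeta}(X)$, including the prefactor, is at most
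$$C\,e^{S(v)-S(u)+C|w|+C|w'|}\,\frac{|dw|\,|dw'|}{|ww'|^\eta\,|w-w'|}.$$
In case (i) this follows from Lemma 2.1(ii), since $R\asymp T^2$ and $\kappa_{T+s}-\kappa_T=O(T^{-2})$. In case (ii) we have $|w|,|w'|\ge c$, and the same lemma gives $\theta_T^{-1}|\phi_x\phi_x^*|\le C|v|^{x-1/2}|u|^{-x-1/2}$. This again implies the bound.

Reflecting $v$ and $u$ into $\mathbb H$ can only increase the bound, so it suffices to consider the upper halves. There Lemma 4.3(a),(e) gives
$$|ww'|^\eta|w-w'|\ge c\,|w-w_0|^{\eta+1/2}|w'-w_0|^{\eta+1/2}.$$
The double integral is thus bounded by a product of two single integrals. By (5.3) and Lemma 4.3(c), each of them is $O(\delta^{1/2-\eta})+o(1)$, because $\Lambda_T\to\infty$. Hence $I_{\tilde\zeta}(X)\to0$.

For the empty diagram $E_T\to0$ and $\Lambda_T\sim T$. So $I_{\tilde\zeta_0}(\varnothing)\to0$ as well.

*Step 5: the residue term.* Now put $v=T^2w$. By Lemma 2.1, $T^2h(T^2w)\to e^{(s-t)w}h_{xy}(w)$ in $\mathbb H$. This function is $O((\operatorname{Im}w)^{-2\eta})$ for bounded $w$ with $\operatorname{Im}v\ge d_1$. Take a path that is vertical near both endpoints. Dominated convergence in (5.1) proves (i).

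In case (ii), go from $\tilde\zeta_0$ to $iLT^2$, then to $i|\tilde\zeta|$, then along a circular arc to $\tilde\zeta$.

- The first piece, together with $K^\varnothing$, gives $\rho_{iL}(x)+o(1)$.
- On the second piece $h\,dv=(w^{-1}+O(|w|^{-2}))\,dw$, so it gives $O(1/L)$.
- On the arc $vh(v)$ is bounded, and tends to $1$ away from the real directions. So the arc gives $\frac1\pi\arg\tilde\zeta-\frac12+o(1)$.

By Corollary 2.3, $\rho_{iL}(x)\to\frac12$ as $L\to\infty$. Thus $K^X(T,x;T,x)-\frac1\pi\arg\tilde\zeta\to0$ for every $x$, which proves (ii). ∎

## 6. Stationary measures

Write $P_t=P(0,t)$. The density of a measure at $x$ is the probability that $x$ is occupied.

### 6.1. Tightness

**Lemma 6.1.** *Let $\mathsf M^{(n)}$ be probability measures on $\mathfrak X$. Suppose that for every $t$ the density of $\mathsf M^{(n)}P_t$ converges pointwise to the same function $\rho$, and that $\sup_x(\rho(-x)-\rho(x))=1$. Then the sequence $\mathsf M^{(n)}$ is tight.*

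*Moreover, let $X$ have law $\mathsf M^{(n)}$, and let $t$ be independent and uniform in $[T,2T]$. For each $\varepsilon>0$ there is $L$ such that, for all large $T$,*
$$\limsup_n\operatorname{Prob}\{|E_t(X)|>L\}\le3\varepsilon.\tag{6.1}$$

*Proof.* Choose $x$ with $\rho(-x)-\rho(x)>1-\varepsilon$, and consider
$$K^X(t,-x;t,-x)-K^X(t,x;t,x).$$
This quantity is at most $1$, and its mean tends to $\rho(-x)-\rho(x)$. By Theorem 5.1(ii), there is $L$ such that it is at most $\varepsilon$ whenever $t$ is large and good and $|E_t(X)|>L$. By Lemma 4.2, for large $T$ the time $t$ is good with probability at least $1-\varepsilon$. This gives (6.1).

Suppose $|E_t(X)|\le L$, and put $R'=4LT^2\ge|\zeta_t|$. Then (4.1) gives $|N_t(iR')|\le4\kappa R'$. Hence
$$\tfrac12\operatorname{tail}_{R'}(X)\le\sum_{y\in Y}\frac{|y|}{y^2+R'^2}=\operatorname{Re}g(iR')\le5\kappa\le5/T.$$
Since $T$ is arbitrarily large, tightness follows from (6.1). ∎

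### 6.2. Construction of $\mathsf M_E$

Assume that $n_\pm(L)/\sqrt L\to c_\pm$, and let $\sqrt E=\frac\pi2(c_-+ic_+)$. Every $E\in\overline{\mathbb H}$ arises in this way from some $X\in\mathfrak X$. Integration by parts and dominated convergence give $t\,g(t^2w)\to\sqrt E/\sqrt w$ locally uniformly in $\mathbb H$. Therefore
$$\frac{N_t(t^2w)}{\kappa_tt^2}=(w-E_t)(w-\bar E_t)H_t(w)\ \to\ N(w):=\sqrt E\sqrt w-w,$$
where $H_t(w)=t^2H(t^2w)$.

By Lemma 4.1(i), $E_t$ tends to the type $E'$ of $N$. The functions $H_t$ tend to a nonzero function bounded by $1/\operatorname{Im}w$. Its imaginary part is therefore strictly positive. So $\Lambda_t\ge ct$, and all large times are good.

We claim that $E'=E$. For $E\in\mathbb H$ this holds because $N(E)=0$. For real $E$, the function $N$ has no zeros in $\mathbb H$. So $E'$ is real and $|N(E'+i\varepsilon)|\le\varepsilon$ for all $\varepsilon>0$, which forces $E'=E$.

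By Theorem 5.1(i), the correlation functions of $X(T+\cdot)$ converge to the minors of $K_E$. By Corollary 2.3 and Lemma 6.1, the laws of $X(T)$ are tight along any sequence $T\to\infty$. So they converge on $\mathfrak X$ to a measure $\mathsf M_E$. Since $P_t$ preserves $C_b(\mathfrak X)$, this measure is stationary. For the same reason its stationary process is the limit of $X(T+\cdot)$, and so has kernel $K_E$.

This proves the existence claim of Theorem B(i) and the sufficiency in Theorem C.

### 6.3. Proof of Theorem B

*(i)* By (2.4) and Cauchy's theorem, for $s\ne t$,
$$K_E(s,x;t,y)=-\frac1\pi\operatorname{Im}\int_E^{E\pm\infty}e^{(s-t)w}h_{xy}(w)\,dw,\tag{6.2}$$
along a horizontal ray. After multiplication by the gauge factor $e^{(t-s)\operatorname{Re}E}$, this tends to zero as $|s-t|\to\infty$. So the correlation functions factor in the limit, and the process is mixing.

For real $E$, the kernel is given by (2.6) with the real line cut at $E$ instead of $0$. Up to gauge it is invariant under $(s,x;t,y)\mapsto(-t,y;-s,x)$. So the process is reversible.

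For $E\in\mathbb H$ put $h=h_{xx}(E)$. By (2.5), $\operatorname{Im}h\ne0$. Let $\operatorname{Cov}(t)=-K_E(0,x;t,x)K_E(t,x;0,x)$ be the covariance of the occupation numbers of $x$ at times $0$ and $t$. The endpoint contributions in (6.2) give, as $t\to\infty$,
$$\pi^2t^2\operatorname{Cov}(t)=(\operatorname{Im}h)^2-|h|^2\sin^2(t\operatorname{Im}E)+o(1).\tag{6.3}$$
For a reversible Markov process the covariance has the form $\|P_{t/2}f\|^2$ and is nonincreasing. This is incompatible with (6.3).

The measure $\mathsf M_E$ determines its stationary process. By the last two paragraphs, it therefore determines $\operatorname{Im}E$. For fixed $\operatorname{Im}E$, the density $\rho_E(x)$ is strictly decreasing in $\operatorname{Re}E$, by Corollary 2.3 and because $W_x\neq0$ almost everywhere. So the $\mathsf M_E$ are distinct.

*(ii)* Let $\mathsf M$ be stationary, with density $\rho$. For every $X\in\mathfrak X$ the set $Y$ has zero asymptotic density in $\mathbb Z'$. So the Cesàro means of $\rho(-x)-\rho(x)$ tend to $1$, and Lemma 6.1 applies to the constant sequence $\mathsf M$.

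By (6.1), along some sequence $T\to\infty$ the law of $E_t(X)$ converges to a probability measure $m$ on $\overline{\mathbb H}$. By stationarity, each correlation function of $\mathsf M$ is the mean, over $X$ and $t$, of the corresponding minor of $K^X(t,\cdot\,;t,\cdot)$. This minor lies in $[0,1]$.

The kernel $K_E$ is continuous in $E$. So by Theorem 5.1(i), the minor differs from that of $K_{E_t(X)}$ by $o(1)$, uniformly over good $t$ with $|E_t(X)|\le L$. By Lemma 4.2 and (6.1), the remaining pairs $(X,t)$ have arbitrarily small probability. Hence $\mathsf M=\int\mathsf M_E\,m(dE)$.

For any such representation, apply the ergodic theorem to each mixing component. The empirical distribution of $X(1),\dots,X(n)$ under $\mathsf M$ converges almost surely, and the law of the limit is the image of $m$ under the injective map $E\mapsto\mathsf M_E$. So $m$ is unique.

*(iii)* The critical dynamics started from $\varnothing$ has at time $T$ the z-measure with parameter $b_T$, by (3.6) and [BO1, Theorem 3.2]. So by §6.2 the z-measures converge to $\mathsf M_0$ on $\mathfrak X$ as their parameter tends to $1$.

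The dynamics with rates $(\xi,1)$ maps z-measures to z-measures, and the parameter obeys $\dot b=(\xi-b)(1-b)$ [BO1, (4.7) and Proposition 4.12]. The point $b=1$ is fixed by this flow. By weak continuity, $\mathsf M_0$ is stationary for every $\xi>0$.

Let $\xi>1$. Then $a_t\to1/\xi$, $b_t\to1$ and $\theta_t\to\infty$. Take $s=t$ in (0.1) and keep the contours fixed. By Lemmas 1.1 and 2.1(ii), the last term is $O(\theta_t^{2\eta-1})$, which tends to zero. By Lemma 2.2, $K^\varnothing(t,x;t,y)\to K_0(0,x;0,y)$. So from every initial state the fixed-time correlation functions converge to those of $\mathsf M_0$. Integrating over a stationary measure shows that it equals $\mathsf M_0$. ∎

### 6.4. Necessity in Theorem C

Suppose that the law of $X(T)$ converges on $\mathfrak X$ to $\mathsf M$. As in (ii) above, the density of $\mathsf M$ is not constant. By Theorem 5.1(ii), $E_t(X)$ stays bounded as $t\to\infty$ along good times. By Theorem 5.1(i), each limit point $E$ satisfies $\mathsf M_E=\mathsf M$. So $E_t\to E$ along good times, for a single $E$.

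Put $f_T(w)=Tw\,g(T^2w)$ and fix $c>0$. By Lemma 4.2 there are good times $t\sim cT$, and for them $\zeta_t/T^2\to c^2E$. Divide (4.1) at $v=T^2w$ by $\kappa_tT^2$. We find that the $f_T$ are locally bounded in $\mathbb H$, and that every limit point $f$ satisfies
$$|cf(w)-w|\le\frac{|w-c^2E|\,|w-c^2\bar E|}{\operatorname{Im}w}\qquad\text{for all }c>0.$$
If $E=0$, letting $c\to\infty$ gives $f=0$. Otherwise $f(c^2E)=cE$ for all $c>0$, in the sense of nontangential limits when $E$ is real. By the identity theorem, or by Privalov's uniqueness theorem, $f(w)=\sqrt E\sqrt w$. Hence $f_T\to\sqrt E\sqrt w$ in all cases.

Write $\sqrt E=\frac\pi2(c_-+ic_+)$ with $c_\pm\ge0$. The functions
$$f_T(w)=\frac1T\sum_{y\in Y}\Big(\frac{|y|/T^2}{y/T^2-w}-\operatorname{sgn}y\Big)$$
have nonnegative imaginary part. So their representing measures $T^{-1}\sum_y|y/T^2|\,\delta_{y/T^2}$ converge vaguely to that of the limit, which is $\frac12c_\pm\sqrt{|\omega|}\,d\omega$ on $\mathbb R_\pm$. It follows that
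$$\frac{n_\pm(2L)-n_\pm(L)}{\sqrt L}\to(\sqrt2-1)\,c_\pm.$$
Summing over dyadic intervals gives $n_\pm(L)/\sqrt L\to c_\pm$. ∎
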